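\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Root}{\mathbf{R}}
\newcommand{\Strat}{\mathbb{P}}
\newcommand{\Opt}{\mathbb{O}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\TC}{C_{tot}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Unit}{\textsf{MG-Unit}}
\newcommand{\Metric}{\textsf{MG-Metric}}

\title{Short Proofs for the Multi-token Markov Game\\ with Switching Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-token Markov game with switching costs, a player travels among
Markov chains placed in a metric space, pays for travel and for transitions,
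and must bring $K$ chains to their targets. Li and Liu~\cite{LL22} proved two
theorems about this game. An index strategy is a constant-factor approximation
for unit distances and $K=1$, and a constant factor is achievable for every
metric and every $K$.

We derive both theorems from one short comparison lemma. For the index strategy
the proof takes half a page and lowers the ratio from about $10^5$ to $4$. For
the general problem we give a new algorithm, which repeatedly solves and follows
a deterministic $k$-MST instance. Its analysis needs no doubling, no Gittins
index, and no algorithm for stochastic $k$-TSP.
\end{abstract}

\section{Introduction}

In a Markovian multi-armed bandit, a player repeatedly selects one of several
independent Markov chains and advances it. Gittins and Jones~\cite{GJ74} solved
the discounted problem by ranking the chains with an index computed from each
chain alone. Dumitriu, Tetali and Winkler~\cite{DTW03} did the same for the
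\emph{multi-token Markov game}, where the aim is to drive some chain to a target
state cheaply.

Once changing chains has a price, index strategies stop being
optimal~\cite{BS94}. Li and Liu~\cite{LL22} therefore turned to approximation,
and obtained constant factors for the multi-token game with switching costs.
Their proofs use exponentially growing budgets, martingale concentration and,
for general metrics, the stochastic $k$-TSP algorithm of~\cite{JLLS20}. This
paper proves their two theorems without these tools.

\subsection{Problem Definitions and Our Contributions}

\begin{definition}[Markov system~\cite{DTW03}]
A Markov system, or \emph{chain}, $\langle V,P,C,s,t\rangle$ consists of a
finite state set $V$, a transition matrix $P$, movement costs $C_u\ge0$, a start
state $s$, and an absorbing target $t\neq s$ reachable from every state. A
\emph{move} from $u$ costs $C_u$ and leads to $v$ with probability $P_{u,v}$. A
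chain at its target is \emph{finished}.
\end{definition}

In both problems there are $n$ independent chains, which together with a root
$\Root$ are the points of a metric $d$. The player starts at $\Root$ and sees
all current states. To move chain $i$ from location $v$, the player first goes
to $i$ and pays the switching cost $d(v,i)$. The objective is the expected sum
of switching and movement costs, and the benchmark is the best adaptive
strategy.

\subsubsection{Unit Switching Cost}

\begin{definition}[\Unit]
All distances between distinct points are $1$, and the game is won as soon as
one chain is finished.
\end{definition}

\begin{theorem}\label{thm:unit}
The index strategy of Li and Liu (Algorithm~\ref{alg:unit}), with ties broken
arbitrarily, is a $4$-approximation for \Unit.
\end{theorem}

Li and Liu estimate the ratio given by their analysis at about $10^5$, and
suspect that the truth is a small constant. Theorem~\ref{thm:unit} confirms
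this.

\medskip\noindent\textbf{Our technique:}
The expected cost of the strategy is at most the expectation of the largest
index it ever plays. If all indices exceed $2b$ at some moment, then the optimal
strategy, run on the same trajectories, pays more than $b$ with conditional
probability at least $1/2$. Integrating over $b$ gives the factor $4$.

\subsubsection{General Metric Switching Cost}

\begin{definition}[\Metric]
The metric and the integer $1\le K\le n$ are arbitrary, and the game is won as
soon as $K$ chains are finished.
\end{definition}

\begin{theorem}\label{thm:metric}
Algorithm~\ref{alg:metric} is a constant-factor approximation for \Metric, with
ratio at most $38400$. It runs at most $8$ rounds in expectation, and each round
is planned in polynomial time.
\end{theorem}

\noindent\textbf{Our technique:}
Suppose $k$ more chains must be finished. We look for a cheap tour, with a
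stopping rule at each visited chain, that finishes about $k-\frac12$ chains
\emph{in expectation}. This is a deterministic $k$-MST problem. Following the
tour wins with constant probability, and otherwise we repeat.

The main step (Lemma~\ref{lem:key}) shows that an adaptive strategy which
usually wins within budget $B$ yields such a tour of cost $O(B)$. We amplify the
probability of each of its moves by a constant factor. Trajectories that it is
likely to finish are then always finished, and they form a sum of independent
indicators. For the other trajectories, the amplification pays for an
application of Markov's inequality.

Beyond textbook facts, we use two outside results: Garg's $k$-MST
algorithm~\cite{Gar05} and a theorem on the median of a sum of
indicators~\cite{JS68}. Theorem~\ref{thm:unit} needs neither.

\section{Related Work}

To our knowledge, the proofs in~\cite{LL22} are the only earlier proofs of these
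results. We use that paper's index, an analogue of the discounted index of Asawa
and Teneketzis~\cite{AT96}. We also reprove its observation that large indices
make a cheap win unlikely, which is inequality~\eqref{eq:weak} below. Paying for
play through a fair game is Weber's prevailing-charge
argument~\cite{Web92,DTW03}. For selection among chains without switching costs,
see~\cite{GJSS19,CCHS24}.

Conditioning on the algorithm's history and comparing with the tail of the
optimal cost is a known method in stochastic covering~\cite{INZ16,ENS17,JLLS20}.
Those papers apply it to phases with geometric budgets, and \cite{LL22} adapts
their framework. Lemma~\ref{lem:compare} is a version without such phases. The
median theorem was already used for stochastic $k$-TSP in~\cite{JLLS20}. That
paper's algorithm is non-adaptive. The Markov game does not require this, and we
save much work by replanning after each round.

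The other ingredients also have precedents. Guha and Munagala~\cite{GM09}
combine single-chain policies with a routing algorithm for budgeted bandits with
metric switching costs. Scaling up a fractional solution and treating its
saturated part separately is familiar from knapsack-cover
rounding~\cite{CFLP00,BGK10}. The reduction of a quota problem to $k$-MST
follows~\cite{JMP00}. Lemma~\ref{lem:moat} is a form of the factor-$2$ bound for
the Steiner cut relaxation~\cite{GB93}.

\section{Preliminaries}\label{sec:prel}

We collect the notation, two standard facts, and the comparison lemma. The
standard facts are proved in Appendix~\ref{app:prel}.

\medskip\noindent\textbf{Notation:}
We draw in advance the whole trajectory $\omega_i$ of each chain, up to its
target. These trajectories are independent and have finite expected length. A
strategy uncovers them one move at a time, so different strategies can be run on
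the same trajectories. Strategies may be randomized, and those used in the
analysis may give up. The total cost of $\Strat$ is $\TC(\Strat)$.

A \emph{position} $z$ lists the current states of all chains. Let $w(z,b)$ be
the supremum of the winning probability over strategies that start at $\Root$ in
position $z$ and never pay more than $b$. Chains already finished in $z$ count
towards the win.

A \emph{stopping rule} $\sigma$ for one chain decides whether to make the next
move, using only that chain's past and private randomness. We write $p(\sigma)$
for the probability that it finishes the chain, and $c(\sigma)$ for its expected
movement cost.

\begin{lemma}\label{lem:median}
Let $N$ be a sum of finitely many independent indicators, let $j$ be an integer,
and let $\varepsilon\ge0$. If $\E N\ge j-\varepsilon$, then
$\Pr[N\ge j]\ge1-e^{\varepsilon}/2$. If $\E N\le j+\varepsilon$, then
$\Pr[N\le j]\ge1-e^{\varepsilon}/2$.
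\end{lemma}

\subsection{Grade}

Grades are needed only in Section~\ref{sec:unit}. The \emph{grade} of a
non-target state $u$ is
\[
\gamma_u=\inf\{c(\sigma)/p(\sigma):\ \sigma\text{ starts at }u,\ p(\sigma)>0\}.
\]
This is the break-even prize for reaching the target, as defined
in~\cite{DTW03}, where it is also shown to be computable in polynomial time.

\begin{lemma}[\cite{DTW03}]\label{lem:fair}
Let $\sigma$ make one move from $u$, and then continue as long as the chain is
unfinished and its grade is less than $\gamma_u$. Then
$c(\sigma)=\gamma_u\,p(\sigma)$.
\end{lemma}

\subsection{The Comparison Technique}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\alpha,\delta>0$, and let $\Alg$ be a strategy whose play is divided into
rounds. Suppose that the history at the start of each round determines a number
$L\ge0$ with the following properties, where $z$ is the current position.
\begin{enumerate}
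\item[(a)] Given the history, the expected cost of the round is at most
$\alpha L\cdot\Pr[\text{the game is won in this round}]$.
\item[(b)] $w(z,b)\le1-\delta$ for all $0\le b<L$.
\end{enumerate}
Then $\E[\TC(\Alg)]\le(\alpha/\delta)\,\E[\TC(\Opt)]$ for every strategy $\Opt$
that wins almost surely.
\end{lemma}

\begin{proof}
Let $L_r$ be the number for round $r$, and let $L^*$ be the supremum of $L_r$
over the rounds played. The game is won in at most one round, so (a) gives
\[
\E[\TC(\Alg)]\le\alpha\sum_r\E\big[L_r\,\ind[\text{the game is won in round }r]\big]
\le\alpha\,\E[L^*].
\]
Run $\Opt$ on the same trajectories, with independent coins. It suffices to show
that
\begin{equation}\label{eq:tail}
\Pr[\TC(\Opt)>b]\ge\delta\,\Pr[L^*>b]\qquad\text{for all }b\ge0,
\end{equation}
since integrating over $b$ then gives $\E[L^*]\le\E[\TC(\Opt)]/\delta$.

Condition on $L^*>b$ and on the history of $\Alg$ at the start of the first
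round with $L_r>b$. Let $z$ be the position at that time. By the Markov
property, the unseen parts of the trajectories are independent chains started
from $z$.

Consider the following strategy, which starts at $\Root$ in position $z$. It
simulates $\Opt$ from the beginning of the original game. Moves already made by
$\Alg$ are read from the history, at no cost and with no travel. All other moves
are really made. It gives up just before the simulated cost of $\Opt$ would
exceed $b$. By the triangle inequality it never pays more than $b$, and it wins
whenever $\TC(\Opt)\le b$. So the conditional probability of $\TC(\Opt)\le b$ is
at most $w(z,b)\le1-\delta$, which proves~\eqref{eq:tail}.
\end{proof}

\section{Markov Game with Unit Metric}\label{sec:unit}

Following~\cite{LL22}, give each non-target state $u$ a \emph{dummy state} $u'$,
from which a move costs $1$ and leads to $u$. This move stands for a switch. The
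grade of the dummy state is
\[
\gamma'_u=\inf_\sigma\frac{1+c(\sigma)}{p(\sigma)}\ \ge\ \gamma_u+1,
\]
where $\sigma$ ranges over rules from $u$ with $p(\sigma)>0$. The chain moved
last is \emph{active}; initially no chain is. A chain in state $u$ has
\emph{index} $\gamma_u$ if it is active, and $\gamma'_u$ otherwise.

\begin{algorithm}[ht]
\caption{Index strategy for \Unit}\label{alg:unit}
\While{no chain is finished}{move a chain of smallest index\;}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
The strategy wins almost surely, because all trajectories are almost surely
finite. We divide its play into rounds. A round begins when the strategy selects
a chain $i$, whose index is $\lambda$, say. The round includes that move, and
continues as long as chain $i$ is unfinished with grade less than $\lambda$.
During the round all other indices stay at least $\lambda$, since becoming
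inactive only raises an index. So the strategy does keep moving chain $i$,
however it breaks ties. We apply Lemma~\ref{lem:compare} with $L=\lambda/2$.

\emph{Condition (a).} Let $u$ be the state of chain $i$ at the start of the
round. If $i$ was active, the round is the rule of Lemma~\ref{lem:fair} from
$u$. Otherwise it is that rule from $u'$: the dummy move is the switch, and a
real move follows because $\gamma_u<\gamma'_u=\lambda$. In both cases the
expected cost of the round is $\lambda$ times the probability that it wins. Thus
(a) holds with $\alpha=2$.

\emph{Condition (b).} In the position $z$ at the start of the round, the current
state $u$ of every chain has $\gamma'_u\ge\lambda$. Take a strategy that starts
at $\Root$ in position $z$ and never pays more than $b$. Fix a chain $j$, and
regard the other trajectories as private randomness. The strategy then acts on
$j$ as a stopping rule from the dummy state, with its first switch to $j$ as the
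dummy move. By the definition of the grade, it pays at least
$\lambda\Pr[j\text{ is finished}]$ in expectation for entering and moving $j$.
Summing over $j$ gives
\begin{equation}\label{eq:weak}
\lambda\, w(z,b)\le b .
\end{equation}
So $w(z,b)\le1/2$ for $b<L$, and (b) holds with $\delta=1/2$. The ratio is
$\alpha/\delta=4$.
\end{proof}

\section{Markov Game with General Metric}\label{sec:general}

Fix a position in which $k\ge1$ more chains must be finished, and ignore the
finished chains. For a set $U$ of chains, let $\mst(U)$ be the length of a
minimum spanning tree of $U\cup\{\Root\}$. All these trees contain the root, so
$\mst(U\cup U')\le\mst(U)+\mst(U')$.

\begin{definition}[Plan]
A \emph{plan} $\Pi$ is a set $U$ of chains together with a stopping rule
$\sigma_i$ for each $i\in U$. Its \emph{yield} is $\sum_{i\in U}p(\sigma_i)$,
and its \emph{cost} is $\cost(\Pi)=\mst(U)+\sum_{i\in U}c(\sigma_i)$.
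\end{definition}

\subsection{Reduction to $k$-MST}

We use the following two facts. The second is a standard linear program,
recalled in Appendix~\ref{app:general}.

\begin{theorem}[Garg~\cite{Gar05}; see also~\cite{BMWW23}]\label{thm:garg}
Given a graph with nonnegative edge lengths, a root, and an integer $\ell$, the
problem of finding a shortest tree that contains the root and at least $\ell$
other vertices has a polynomial-time $2$-approximation.
\end{theorem}

\begin{lemma}\label{lem:lp}
For a chain $i$ and rational $p\in[0,1]$, let
$\phi_i(p)=\min\{c(\sigma):p(\sigma)\ge p\}$. This value, and a rule attaining
it, can be computed in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:find}
In polynomial time one can find a plan of yield at least $k-0.55$ whose cost is
at most twice that of every plan of yield at least $k-\frac12$.
\end{lemma}

\begin{proof}
Let $M=20n$. Start from the complete graph on $\Root$ and the chains, with
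lengths $d$. Attach to each chain $i$ a path with $M$ new vertices, whose $j$-th
edge has length $\phi_i(j/M)-\phi_i((j-1)/M)\ge0$. The first $j$ edges have
total length $\phi_i(j/M)$. Apply Theorem~\ref{thm:garg} with
$\ell=M(k-\frac12)$.

Given a plan of yield at least $k-\frac12$, take the minimum spanning tree of
$U\cup\{\Root\}$ and the first $\lfloor Mp(\sigma_i)\rfloor$ edges of the path
at each $i\in U$. This tree is no longer than the cost of the plan, and has
$\sum_{i\in U}(1+\lfloor Mp(\sigma_i)\rfloor)\ge\ell$ non-root vertices. Such a
plan exists, since we may run every chain to its target.

Conversely, the tree returned consists of a spanning tree of some
$U\cup\{\Root\}$ and the first $j_i$ edges of the path at each $i\in U$. Give
chain $i$ the rule attaining $\phi_i(j_i/M)$. This plan costs at most the length
of the tree, and its yield is at least $\sum_i j_i/M\ge(\ell-n)/M=k-0.55$.
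\end{proof}

\subsection{The Algorithm}

\begin{algorithm}[ht]
\caption{Algorithm for \Metric}\label{alg:metric}
\While{fewer than $K$ chains are finished}{
compute the plan $\Pi=(U,(\sigma_i))$ of Lemma~\ref{lem:find} for the current
position\;
follow a tour of length at most $2\,\mst(U)$ from $\Root$ through $U$ and back,
running $\sigma_i$ at each $i\in U$ with fresh coins, and halt if the game is
won\;
}
\end{algorithm}

Each iteration is a round. The tour is obtained by doubling the spanning tree.
We charge for all of it, although visits without a move can be skipped.

\subsection{Analysis}

The next lemma is the classical moat bound. Its proof is in
Appendix~\ref{app:general}.

\begin{lemma}\label{lem:moat}
Suppose a random route starts at $\Root$, always has length at most $B$, and
visits each point of $H$ with probability at least $1/m$. Then $\mst(H)\le2mB$.
\end{lemma}

\begin{lemma}[Key lemma]\label{lem:key}
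Suppose a strategy $\Strat$ starts at $\Root$, never pays more than $B$, and
finishes $k$ chains with probability at least $11/12$. Then some plan has yield
at least $k-\frac12$ and cost at most $100B$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the strategy as seen from one chain.}
Let $T_i$ be the number of moves in the trajectory $\omega_i$. For
$1\le j\le T_i$, let $C_{ij}$ be the cost of the $j$-th move, and put
\[
q_{ij}=\Pr[\,\Strat\text{ makes the $j$-th move of chain }i\mid\omega_i\,].
\]
Whether $\Strat$ makes this move is determined by the part of $\omega_i$ before
the move, the other trajectories, and the coins of $\Strat$. The last two are
independent of $\omega_i$, so $q_{ij}$ is a function of that part of $\omega_i$
alone. It is non-increasing in $j$. Also $x_i:=q_{i1}$ is the constant
$\Pr[i\in A]$, where $A$ is the set of chains that $\Strat$ moves. Discard the
chains with $x_i=0$. The budget gives
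\begin{equation}\label{eq:budget}
\mst(A)\le B\ \text{ always},\qquad
\sum_i\E\sum_{j\le T_i}q_{ij}C_{ij}\le B .
\end{equation}

\textbf{Step 2: heavy and light trajectories.}
Let $r_i=q_{i,T_i}$, the probability that $\Strat$ finishes chain $i$ given
$\omega_i$. Call $\omega_i$ \emph{heavy} if $r_i\ge1/20$, and \emph{light}
otherwise. Let $N_1$ count all heavy trajectories, finished or not. Let $N_2$
count the light trajectories that $\Strat$ finishes. Their means are
\[
\mu_1=\sum_i\Pr[r_i\ge1/20],\qquad
\mu_2=\sum_i\E\big[r_i\,\ind[r_i<1/20]\big].
\]
Since $N_1$ is a sum of independent indicators, Lemma~\ref{lem:median} with
$j=\lceil\mu_1-\frac12\rceil$ and $\varepsilon=\frac12$ gives
\[
\Pr[N_1<\mu_1+\tfrac12]\ge1-\sqrt e/2>1/6 .
\]
The event $N_2>12\mu_2$ has probability at most $1/12$, by Markov's inequality.
The event $N_1+N_2<k$ also has probability at most $1/12$, because $\Strat$
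finishes at most $N_1+N_2$ chains. So some outcome satisfies
$k\le N_1+N_2<\mu_1+\frac12+12\mu_2$, and therefore
\begin{equation}\label{eq:yield}
\mu_1+12\mu_2>k-\tfrac12 .
\end{equation}

\textbf{Step 3: a random plan.}
Let $H=\{i:x_i\ge1/20\}$ and $U=H\cup A_1\cup\dots\cup A_{20}$. Here the $A_l$
are independent copies of $A$, drawn independently of the trajectories. Put
$\pi_i=\Pr[i\in U]$ and $a_i=\min(x_i,1/20)$. For $i\in H$ we have
$\pi_i/a_i=20$. For $i\notin H$ we have $\pi_i=1-(1-x_i)^{20}$, which lies
between $(1-1/e)\,20x_i$ and $20x_i$. In both cases $12\le\pi_i/a_i\le20$.

The rule $\sigma_i$ draws $\xi$ uniformly from $(0,a_i)$, and makes the $j$-th
move if and only if $q_{ij}\ge\xi$. By Step~1 this is a stopping rule. As
$q_{ij}\le x_i$, the probability given $\omega_i$ that $i\in U$ and $\sigma_i$
makes the $j$-th move is
\[
f_{ij}=\frac{\pi_i}{a_i}\,\min(q_{ij},1/20).
\]
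We always have $f_{ij}\le20q_{ij}$. If $q_{ij}\ge1/20$, then $i\in H$ and
$f_{ij}=1$. Otherwise $f_{ij}\ge12q_{ij}$. Hence, by \eqref{eq:budget}
and~\eqref{eq:yield},
\begin{align}
\E\sum_{i\in U}c(\sigma_i)&=\sum_i\E\sum_{j\le T_i}f_{ij}C_{ij}\le20B,
\label{eq:c}\\
\E\sum_{i\in U}p(\sigma_i)&=\sum_i\E[f_{i,T_i}]\ge\mu_1+12\mu_2>k-\tfrac12 .
\label{eq:p}
\end{align}

\textbf{Step 4: a single plan.}
Among all distributions on the possible values of $U$, maximize the left side
of~\eqref{eq:p} subject to~\eqref{eq:c}. Apart from nonnegativity, this linear
program has two constraints, namely \eqref{eq:c} and total probability one. So
it has an optimal solution supported on at most two sets $U'$ and $U''$, with
weights $\theta$ and $1-\theta$.

Take the plan on $U'\cup U''$ in which chain $i$ runs $\sigma_i$ with
probability $\theta\,\ind[i\in U']+(1-\theta)\,\ind[i\in U'']$, and otherwise
makes no move. Its yield exceeds $k-\frac12$, and its expected movement cost is
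at most $20B$. The set $U'\cup U''$ is the union of $H$ and at most $40$
possible values of $A$. Lemma~\ref{lem:moat}, applied to the route of $\Strat$,
gives $\mst(H)\le40B$. With \eqref{eq:budget} we get
$\mst(U'\cup U'')\le80B$, so the plan costs at most $100B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Consider a round with position $z$ and plan $\Pi$. We apply
Lemma~\ref{lem:compare} with $L=\cost(\Pi)/200$.

\emph{Condition (a).} The expected cost of the round is at most
$2\,\cost(\Pi)=400L$. If the plan were run in full, the number of chains it
finishes would be a sum of independent indicators with mean at least $k-0.55$.
By Lemma~\ref{lem:median}, the round wins with probability at least
$1-e^{0.55}/2>1/8$. Thus (a) holds with $\alpha=3200$, and the expected number
of rounds is at most $8$.

\emph{Condition (b).} If $w(z,b)>11/12$, then Lemmas~\ref{lem:key}
and~\ref{lem:find} give $\cost(\Pi)\le200b$, that is, $b\ge L$. Thus (b) holds
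with $\delta=1/12$.

The ratio is $\alpha/\delta=38400$.
\end{proof}

\section{Conclusions and Open Problems}

Both theorems of~\cite{LL22} follow from one principle: a strategy is nearly
optimal if its cost per unit of winning probability never exceeds a constant
times a fixed quantile of the cost still to be paid. The exact ratio of the
index strategy remains open, and is at most $4$. We have not optimized the
constant for \Metric, and it would be interesting to bring it down to a
comparable size.

\appendix
\section{Appendix for Section~\ref{sec:prel}}\label{app:prel}

\subsection{Proof of Lemma~\ref{lem:median}}

We use the following theorem.

\begin{theorem}[Jogdeo and Samuels~\cite{JS68}]
If a sum $S$ of finitely many independent indicators has integer mean $j$, then
$\Pr[S\ge j]\ge1/2$.
\end{theorem}

By lowering success probabilities, the conclusion extends to every integer
$j\le\E S$. Suppose $\E N\ge j-\varepsilon$. Let $X$ be a sum of $r>\varepsilon$
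further independent indicators, each of mean $\varepsilon/r$. Then
$\E[N+X]\ge j$, so
\[
1/2\ge\Pr[N+X<j]\ge\Pr[N<j]\,(1-\varepsilon/r)^r .
\]
Letting $r\to\infty$ proves the first claim. The second is the first applied to
the complementary indicators. (The bound is positive for $\varepsilon<\ln2$, the
threshold that also appears in Hamza's bound for binomial and Poisson
medians~\cite{Ham95}.) \qed

\subsection{Proof of Lemma~\ref{lem:fair}}

Put $g=\gamma_u$. For a non-target state $v$, let $W(v)$ be the supremum of
$g\,p(\sigma)-c(\sigma)$ over rules from $v$ that always make the first move.
Conditioning a rule on making its first move does not change the ratio $c/p$. So
the definition of the grade gives $W(u)=0$, and shows that $W(v)>0$ exactly when
$\gamma_v<g$. After the first move one may stop or continue, and hence
\[
W(v)=-C_v+gP_{v,t}+\sum_{v'\ne t}P_{v,v'}\max(0,W(v'))
=-C_v+gP_{v,t}+\sum_{v'\ne t:\ \gamma_{v'}<g}P_{v,v'}W(v').
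\]
Now consider the rule ``move once, then continue while unfinished with grade
less than $g$''. Its values $gp-c$ from the various states $v$ satisfy the same
linear system. The solution is unique: the target is reachable from every state,
so $P$ restricted to non-target states has spectral radius less than $1$.
Therefore the value of this rule from $u$ is $W(u)=0$. \qed

\section{Appendix for Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:lp}}

This is the usual occupation-measure program~\cite{Alt99}. Let $s$ be the
current state, and let $u,v$ range over non-target states. Minimize
$\sum_uC_u\nu_u$ subject to
\[
0\le\nu_v\le\ind[v=s]+\sum_u\nu_uP_{u,v}\quad\text{for all }v,
\qquad\sum_u\nu_uP_{u,t}\ge p .
\]
A rule with $p(\sigma)\ge p$ gives a feasible point of value $c(\sigma)$: let
$\nu_u$ be its expected number of moves from $u$. Conversely, given a feasible
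$\nu$, choose $\beta_v\in[0,1]$ with
\[
\nu_v=\beta_v\Big(\ind[v=s]+\sum_u\nu_uP_{u,v}\Big).
\]
Consider the rule that, on each arrival at $v$ (including the start), moves with
probability $\beta_v$ and otherwise stops. Its expected move counts satisfy the
same equations. These have a unique solution, by the spectral radius argument
above, so the counts equal $\nu$. The rule therefore has cost $\sum_uC_u\nu_u$
and finishing probability at least $p$. \qed

\subsection{Proof of Lemma~\ref{lem:moat}}

For $r>0$, join two points of $H\cup\{\Root\}$ when their distance is at most
$2r$. Let $\kappa(r)$ be the number of components not containing $\Root$. By
Kruskal's algorithm, $\kappa(r)$ is the number of edges longer than $2r$ in a
minimum spanning tree. Thus $\int_0^\infty\kappa(r)\,dr=\mst(H)/2$.

The closed $r$-neighborhoods of these components are disjoint and avoid $\Root$.
The route enters each of them with probability at least $1/m$. So the number
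$X(r)$ of steps of the route that enter one of them satisfies
$\E X(r)\ge\kappa(r)/m$.

Consider a step from $u$ to $v$, and let $h$ be a point of $H\cup\{\Root\}$
nearest to $v$. If the step enters the $r$-neighborhood of a component, then
$d(v,h)\le r$, and so $h$ belongs to that component. Since $u$ is outside the
neighborhood, $r<d(u,h)\le d(v,h)+d(u,v)$. The step is therefore counted only
for $r$ in an interval of length $d(u,v)$. Summing over steps gives
$\int_0^\infty X(r)\,dr\le B$, and taking expectations gives
$\mst(H)/(2m)\le B$. \qed

\end{document}
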